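\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}\newcommand{\E}{\mathbf E}\newcommand{\n}{\mathbf n}
\newcommand{\acal}{\mathcal A}\newcommand{\rcal}{\mathcal R}\newcommand{\ncal}{\mathcal N}
\newcommand{\gcal}{\mathcal G}\newcommand{\lcal}{\mathcal L}\newcommand{\mcal}{\mathcal M}
\newcommand{\kcal}{\mathcal K}\newcommand{\ecal}{\mathcal E}
\newcommand{\al}{\alpha}\newcommand{\be}{\beta}\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}\newcommand{\ep}{\varepsilon}\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}\newcommand{\Si}{\Sigma}\renewcommand{\phi}{\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{Vol}\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\supp}{supp}
\newtheorem{maintheo}{{\sc Theorem}}
\newtheorem{maincor}[maintheo]{{\sc Corollary}}
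\newtheorem{lem}{{\sc Lemma}}[section]
\newtheorem{prop}[lem]{{\sc Proposition}}

\title[Fluctuations of zeros with prescribed Newton polytope]{Fluctuations of the zeros of random polynomials with prescribed Newton polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shiffman and Zelditch found the limit of the expected zero current of $k$ Gaussian polynomials in $m$ variables with Newton polytope $NP$. For $k=m$ the zeros concentrate in a classically allowed region $\acal_P$. We determine the fluctuations of the zeros, for every integral polytope $P$ with nonempty interior. The number of zeros in a piecewise smooth domain obeys a central limit theorem with variance of order $N^{m-1/2}$. This includes the number of zeros in the whole forbidden region, whose variance is governed by the area of $\partial\acal_P$ and a new universal constant. For smooth statistics in every codimension we find the leading term of the variance and decide when the limit law is Gaussian. These fluctuations come from the forbidden region, and for $k=m$ their variance is $N$ times larger than without the constraint. We also compute two further terms of the expected current, which show that its exact rate of weak convergence is $\log N/N$.
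\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

By Kouchnirenko's theorem, $m$ generic polynomials with Newton polytope $P$ have $m!\vol(P)$ common zeros in $\C^{*m}$. Shiffman and Zelditch \cite{SZ1,SZ2} discovered that, for random polynomials, the polytope also governs where the zeros lie. As $P$ is dilated, the expected zeros fill a {\it classically allowed region\/} uniformly and leave the complementary {\it forbidden region\/} almost empty. Their theorem gives the leading term of an expectation. Here we find the variance and the limit law of the zeros, and the next two terms of the expectation. For smooth statistics the two regions then exchange roles: the few zeros in the forbidden region account for the whole leading term of the variance.

We first fix the setting. Let $\Si\subset\R^m$ be the unit simplex and let $P\subset p\Si$ be a convex integral polytope with nonempty interior $P^\circ$. It need not be Delzant or simple, and it may meet $\partial(p\Si)$ in any way. The conditional $\operatorname{SU}(m+1)$ ensemble consists of the polynomials
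\[
f(z)=\sum_{\al\in NP\cap\Z^m}c_\al\binom{Np}{\al}^{1/2}z^\al ,
\]
where the $c_\al$ are independent standard complex Gaussians. We write $Z_{f_1,\dots,f_k}$ for the zero current in $\C^{*m}$ of $k\le m$ independent such polynomials. Test forms are real, smooth and compactly supported in $\C^{*m}$. We put $dd^c=\frac i{2\pi}\partial\bar\partial$ and $\om=dd^c\log(1+\|z\|^2)$. Distances and areas in $\CP^m$ refer to the Fubini--Study metric with volume form $\om^m/m!$. With $\mu(z)=(1+\|z\|^2)^{-1}(|z_1|^2,\dots,|z_m|^2)$, the allowed region is $\acal_P=\mu^{-1}(\frac1pP^\circ)$.

Write $z_j=e^{\zeta_j}$ and $\zeta=\rho/2+i\theta$. For $x\in p\Si$ let $x_0=p-x_1-\dots-x_m$, and set
\[
I(x)=\sum_{j=0}^m x_j\log\frac{x_j}p,\qquad
u(\rho)=\max_{x\in P}\big(\ip x\rho-I(x)\big),\qquad \psi_P=dd^cu .
\]
The maximum is attained at one point $q=q(\rho)$, and $\tau=\rho-\nabla I(q)$ lies in the outer normal cone $C_F$ of the face $F$ containing $q$. Faces are relatively open, and $P^\circ$ counts as a face. We call $F$ {\it interior\/} if $F\subset p\Si^\circ$. Its open {\it flow-out\/} is
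\[
\rcal_F^\circ=\{z: q\in F,\ \tau\in C_F^\circ\},
\]
where $C_F^\circ$ is the relative interior of $C_F$. The flow-out of $P^\circ$ is $\acal_P$, where $\psi_P=p\om$. On $\rcal_F^\circ$ the form $\psi_P$ has rank $\dim F$. The main result of \cite{SZ1}, extended in \cite{SZ2} to non-Delzant polytopes, is that for polytopes $NP_1,\dots,NP_k$,
\begin{equation}\label{SZ}
N^{-k}\,\E Z_{f_1,\dots,f_k}\longrightarrow\psi_{P_1}\wedge\dots\wedge\psi_{P_k}.
\end{equation}
In particular, if $\ncal_U$ is the number of zeros in $U\cap\C^{*m}$ of $m$ polynomials with polytope $NP$, then $(Np)^{-m}\E\,\ncal_U\to\int_{U\cap\acal_P}\om^m$.

We begin with the law of $\ncal_U$. An open set $U\subset\CP^m$ has {\it piecewise smooth boundary\/} if $\partial U$ is covered by finitely many Lipschitz images of a $(2m-1)$-cube and, away from a closed subset of $\partial U$ of area zero, $U$ is locally one side of a smooth hypersurface. Cusps are permitted. Let
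\[
a_k(n)=\frac{k}{k+1}\;\frac1{n^{k+1}}\left[\binom{n+k}{k}-\binom{n-1}{k}\right],
\]
so that $a_1(n)=n^{-2}$ and $a_2(n)=2n^{-2}$. Let $h^{*n}$ be the $n$-fold convolution of the half-normal density $h(y)=\sqrt{2/\pi}\,e^{-y^2/2}1_{y>0}$. We define the positive constants
\begin{align*}
\nu_m&=\frac{(m-1)!^2}{8\pi}\sum_{n\ge1}a_m(n)\sqrt n,\\
\kappa_m&=\frac{(m-1)!^2}{2\sqrt\pi}\sum_{n\ge1}a_m(n)\int_0^\infty\big(y-n\sqrt{2/\pi}\big)^2h^{*n}(y)^2\,dy .
\end{align*}

\begin{maintheo}\label{number}
Let $U\subset\CP^m$ be open with piecewise smooth boundary, and put
\[
v(U)=\nu_m\vol_{2m-1}(\partial U\cap\acal_P)+\kappa_m\vol_{2m-1}(\partial U\cap\partial\acal_P).
\]
Then $\var\ncal_U=(Np)^{m-1/2}\big(v(U)+o(1)\big)$, and
\[
\frac{\ncal_U-\E\,\ncal_U}{(Np)^{m/2-1/4}}\longrightarrow N(0,v(U))\quad\text{in law}.
\]
\end{maintheo}

The theorem applies to $U=\acal_P$. The total number of zeros is almost surely constant, so we obtain:

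\begin{maincor}\label{forbidden}
If $P\ne p\Si$, the number of zeros in the forbidden region $\C^{*m}\setminus\acal_P$ is asymptotically normal, with variance asymptotic to $\kappa_m\vol_{2m-1}(\partial\acal_P)\,(Np)^{m-1/2}$.
\end{maincor}

For arbitrary Borel sets $U$ we show that $\var\ncal_U\le C\,\E\,\ncal_U$, with $C$ independent of $U$ and of large $N$ (Proposition~\ref{varbounds}).

We turn to smooth statistics in any codimension, starting with the error in \eqref{SZ}. Define two functions almost everywhere as follows. On $\rcal_F^\circ$, the function $s_P$ equals $\operatorname{codim}F$, and $c_P>0$ is given explicitly by \eqref{cP} below.

\begin{maintheo}\label{mean}
Let $f_j$ have Newton polytope $NP_j$, where $P_j\subset p_j\Si$. For every test form $\phi$,
\begin{multline*}
\E(Z_{f_1,\dots,f_k},\phi)=N^k\int\psi_{P_1}\wedge\dots\wedge\psi_{P_k}\wedge\phi\\
+N^{k-1}\sum_{j=1}^k\int\Big(\log c_{P_j}-\frac{s_{P_j}}2\log N\Big)\bigwedge_{i\ne j}\psi_{P_i}\wedge dd^c\phi+o(N^{k-1}).
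\end{multline*}
If the $f_j$ all come from one ensemble with $P\ne p\Si$, the coefficient of $N^{k-1}\log N$ is a nonzero current. The rate of weak convergence in \eqref{SZ} is then exactly $\log N/N$.
\end{maintheo}

Our last theorem describes the fluctuations about this mean for a single polytope. Each $\rcal_F^\circ$ is fibered by complex {\it leaves\/} $O$ of codimension $\dim F$, the orbits of the normal flow of \cite{SZ1}, and $\psi_P$ is a K\"ahler form on the space of leaves. Each leaf carries the squared normalized Szeg\H o kernel $Q_F$ of a lattice cone; see \eqref{QF}.

\begin{maintheo}\label{smooth}
Let $r_0$ be the least dimension of an interior face of $P$, and let $r=\max(k-1,r_0)$. For every test form $\phi$,
\[
\var(Z_{f_1,\dots,f_k},\phi)=N^{2k-2-r}\big(\sigma^2(\phi)+o(1)\big),
\]
where $\sigma^2(\phi)$ is the explicit integral \eqref{sigma} over the flow-outs of the interior faces of dimension $r$. Moreover:
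\begin{enumerate}
\item[i)] $\sigma^2(\phi)>0$ if $\psi_P^{k-1}\wedge dd^c\phi\not\equiv0$ on one of these flow-outs.
\item[ii)] If $r=k-1$, this condition is also necessary, and
\[
\sigma^2(\phi)=(k-1)!\sum_{\dim F=k-1}\int_{\rm leaves}\psi_P^{k-1}\int_O\!\int_O\sum_{n\ge1}a_k(n)\,Q_F(z,\tilde z)^n\,dd^c\phi(z)\,dd^c\phi(\tilde z).
\]
\item[iii)] If $r\ge1$, in particular if $k\ge2$, the centered statistic divided by $N^{k-1-r/2}$ converges in law to $N(0,\sigma^2(\phi))$. If $r=0$, this fails for some $\phi$.
\end{enumerate}
\end{maintheo}

When $r=k-1$, the fluctuations are carried by `very forbidden regions' in the sense of \cite{SZ1}, on which the limit current $\psi_P^k$ is zero. For $k=m$ and any $P\neq p\Si$, the variance has order $N^{m-1}$, against $N^{m-2}$ for unconstrained polynomials.

Let us outline the proofs. We expand the statistics in Wiener chaos and compute each component from a scaling limit of the conditional Szeg\H o kernel. The difficulty is that this kernel has no single scale. Its correlation lengths run from $N^{-1/2}$ to $1$, and it degenerates at the base points on the coordinate hyperplanes. The key estimate, Proposition~\ref{hilbert}, says that the squared normalized kernel is nevertheless a uniformly bounded operator on $L^2$ of the expected zero measure. To prove it we compare the multinomial law conditioned on $NP$ with the uniform law on a generalized arithmetic progression, and apply the maximal theorem. The comparison uses Graver's decomposition of lattice vectors \cite{Gr}, the superadditivity of separable convex functions \cite{MSW}, and a proximity argument from integer programming \cite{HS}.

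We close with the relation to earlier work. For the present ensembles, Shiffman \cite{Sh} proved $\var(Z_{f_1,\dots,f_k},\phi)=O(N^{2k-2})$ and deduced almost sure convergence in \eqref{SZ}. To our knowledge this was the best variance bound; by Theorem~\ref{smooth} it is sharp only when $r=0$. Equidistribution for other weights and coefficient laws is proved in \cite{Ba,BB}. For the full space of sections of a positive line bundle, which here means $P=p\Si$, the variance asymptotics are due to Shiffman and Zelditch \cite{SZ3,SZ4}, and $\nu_m$ is their constant up to the normalization of the metric. In that setting asymptotic normality of smooth statistics was proved in codimension one in \cite{ST,SZ4}. Guo \cite{Gu} recently proved it in all codimensions and for counting statistics. We take the chaos expansion from Sodin--Tsirelson \cite{ST}, and its use in each section separately from \cite{Gu}. The criterion in \cite{Gu} requires a uniform Bargmann--Fock limit and integrable decay at scale $N^{-1/2}$, both of which fail on $\partial\acal_P$ and in the forbidden region. Partial Bergman densities near an interface are studied in \cite{PS,RS,ZZ}. In one variable, outlying zeros are studied in \cite{BG}, and bulk and edge number variances of Coulomb gases in \cite{ABE}. We do not treat fluctuations for systems with distinct polytopes, nor the exact order of the variance when $v(U)$ or $\sigma^2(\phi)$ is zero.

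\section{Background on flow-outs and conditional Szeg\H o kernels}

Throughout, $N$ is large and $c,C$ are positive constants independent of $N$. Sums over $\al$ run over the lattice points of $NP$. Unless indicated, norms of forms refer to the flat metric in $\zeta$.

\subsection{Flow-outs}
The function $I$ is strongly convex and has infinite slope at $\partial(p\Si)$. Hence $q=\nabla u$ is Lipschitz and takes values in $P\cap p\Si^\circ$. Since $\nabla I$ inverts $\rho\mapsto p\mu$, we have $\tau=0$ exactly on $\overline{\acal_P}$. The complement of the union of the $\rcal_F^\circ$ is the {\it transition set}. It is parametrized by the sets $F\times\partial C_F$ through $\rho=\nabla I(q)+\tau$, so within a compact set its $\ep$-neighborhood has volume $O(\ep)$.

Let $F$ be an interior face, and in this section put $r=\dim F$. After a monomial change of coordinates, $F$ is parallel to $\R^r\times\{0\}$. We split vectors accordingly as $\al=(\al',\al'')$, $\zeta=(\zeta',\zeta'')$, and regard $C_F$ as a cone in $\R^{m-r}$. Let $I_F$ be the Hessian matrix of $I|_F$ at $q$. On $\rcal_F^\circ$ the point $q$ depends only on $\rho'$, and $\psi_P$ is the form in $d\zeta'$ with matrix $I_F^{-1}$. The leaves are the sets $O=\{\zeta'=\text{const}\}\cap\rcal_F^\circ$. Put
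\[
\Gamma_F=\{\ga\in\Z^{m-r}:\ip\ga\cdot\le0\text{ on }C_F\},\qquad
S_F(t)=\sum_{\ga\in\Gamma_F}e^{\ip\ga t}\quad(\operatorname{Re}t\in C_F^\circ).
\]
For two points of one leaf we define
\begin{equation}\label{QF}
Q_F(z,\tilde z)=\frac{\big|S_F\big(\frac12(\tau+\tilde\tau)+i(\theta''-\tilde\theta'')\big)\big|^2}{S_F(\tau)\,S_F(\tilde\tau)} .
\end{equation}
With $\varpi(q)=\big(p/((2\pi)^mq_0q_1\cdots q_m)\big)^{1/2}$ in the original coordinates, we set
\begin{equation}\label{cP}
c_P=\varpi(q)\,(2\pi)^{r/2}(\det I_F)^{-1/2}S_F(\tau)\qquad\text{on }\rcal_F^\circ .
\end{equation}

\subsection{The conditional Szeg\H o kernel}
Up to normalization, the kernel on the diagonal is
\[
K(\rho)=\E|f(z)|^2=\sum_\al\binom{Np}\al e^{\ip\al\rho}.
\]
Let $\pi_\rho(\al)=\binom{Np}\al e^{\ip\al\rho}/K(\rho)$. This is a multinomial law conditioned on $NP$. Denote its mean by $\bar\al$ and its covariance matrix by $H$, with eigenvalues $\la_1\ge\dots\ge\la_m$. We write $H(v)$ for the variance of $\ip v\al$. Then
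\[
\Om:=dd^c\log K=\frac i{2\pi}\sum H_{jl}\,d\zeta_j\wedge d\bar\zeta_l,\qquad
\Om^m=m!\det H\,\frac{d\rho\,d\theta}{(2\pi)^m}.
\]
The expected zero current of independent polynomials is the product of their forms $\Om$ \cite[\S4.1]{SZ1}. The map $\rho\mapsto\bar\al=\nabla\log K$ is a diffeomorphism onto $NP^\circ$ with Jacobian $\det H$. Hence
\begin{equation}\label{push}
\bar\al_*\Om^m=m!\times\text{Lebesgue measure on }NP .
\end{equation}

The normalized $1$-jet of $f$ at $z$ consists of $\xi_0=f/\sqrt K$ and
\[
\xi_a=\sum_\al c_\al\,\big(H^{-1/2}(\al-\bar\al)\big)_a\sqrt{\pi_\rho(\al)}\,e^{i\ip\al\theta},\qquad1\le a\le m.
\]
At each point these are independent standard complex Gaussians. We put
\begin{gather*}
G_{ab}=\E\,\xi_a(z)\overline{\xi_b(\tilde z)},\qquad Q=|G_{00}|^2,\qquad\widehat Q=\sum_{a,b=0}^m|G_{ab}|^2,\\
\widehat\pi_\rho(\al)=\big(1+|H^{-1/2}(\al-\bar\al)|^2\big)\pi_\rho(\al).
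\end{gather*}
Both kernels depend on the angles only through $\theta-\tilde\theta$, and Parseval's identity gives
\begin{equation}\label{parseval}
\int Q\,\frac{d\tilde\theta}{(2\pi)^m}=\sum_\al\pi_\rho(\al)\pi_{\tilde\rho}(\al),\qquad
\int\widehat Q\,\frac{d\tilde\theta}{(2\pi)^m}=\sum_\al\widehat\pi_\rho(\al)\widehat\pi_{\tilde\rho}(\al).
\end{equation}

\subsection{Scaling limits}
Put $J=N^{m/2}e^{-Nu}K$, $W(\al)=J\pi_\rho(\al)$ and $y=(\al-Nq)/\sqrt N$. Note that $\ip{\al-Nq}\tau\le0$ on $NP$.

\begin{lem}\label{stirling}
Let $q$ range over a compact subset of $p\Si^\circ$; the vector $\tau$ may be unbounded.
\begin{enumerate}
\item[a)] $W(\al)\le Ce^{-c|y|^2+\ip{\al-Nq}\tau}$. Uniformly for bounded $y$,
\[
W(\al)\sim\varpi(q)\exp\big(-\tfrac12\nabla^2I(q)(y,y)+\ip{\al-Nq}\tau\big).
\]
\item[b)] Let $F$ be a face with $q\in\bar F$ and $|\ip{x-q}\tau|\le CN^{-1/2}$ for $x\in F$. Then $W\ge c$ at the lattice points of $Nq+\sqrt N(\bar F-q)$, and $J\ge cN^{\dim F/2}$.
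\item[c)] $\sum_\al\pi_\rho(\al)\ip{\al-Nq}\tau^2\le C\log^2N$.
\end{enumerate}
\end{lem}

\begin{proof}
With $x=\al/N$, the number $W(\al)$ is the product of $N^{m/2}\binom{Np}\al e^{NI(x)}$ and
\[
\exp\big(-N[I(x)-I(q)-\ip{\nabla I(q)}{x-q}]+\ip{\al-Nq}\tau\big).
\]
The first factor is asymptotic to $\varpi(x)$ for $x$ near $q$, by Stirling's formula. It is always at most $N^{m/2}$, and away from $q$ this is absorbed by the strong convexity of $I$. This proves (a), and (b) follows. Applying (b) to the face containing $q$ gives $J\ge c$. So $\ip{Nq-\al}\tau>t$ has $\pi_\rho$-probability at most $CN^{m/2}e^{-t}$, which gives (c).
\end{proof}

We call torus-invariant sets $E_N$ {\it $F$-regular\/} in either of two cases:
\begin{itemize}
\item $E_N$ is a fixed compact subset of $\rcal_F^\circ$;
\item $F=P^\circ$, and $E_N$ is the part of a fixed compact subset of $\C^{*m}$ lying within $CN^{-1/2}$ of $\acal_P$.
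\end{itemize}
At a point $z^0\in\bigcap_NE_N$ we use the {\it scaled coordinates\/} $(w,\zeta'')$, where $w=\sqrt N(\zeta-\zeta^0)'\in\C^r$. Let $T\subset\R^r$ be the tangent cone of $\bar F$ at $q^0=q(\rho^0)$. It is all of $\R^r$ unless $z^0\in\partial\acal_P$.

\begin{lem}\label{scaling}
Let $E_N$ be $F$-regular.
\begin{enumerate}
\item[a)] Locally uniformly for $t'\in\C^r$ and $\tau^0+\operatorname{Re}t''\in C_F^\circ$, with $t=(t'/\sqrt N,t'')$,
\[
N^{\frac{m-r}2}e^{-Nu(\rho^0)-N\ip{q^0}t}K(\rho^0+t)\to\varpi(q^0)\,S_F(\tau^0+t'')\int_Te^{\ip{t'}y-I_F(y,y)/2}\,dy .
\]
In scaled coordinates, $Q$ and $\Om$ converge in $C^\infty_{\rm loc}$ to the corresponding objects for this limit.
\item[b)] In scaled coordinates $\Om$ is bounded on $E_N$, and for $z\in E_N$ the measures $1_{E_N}Q(z,\tilde z)\,d\mathrm{Leb}(\tilde z)$ have bounded mass, uniformly in $z^0$ and $z$. They form a tight sequence if the scaled coordinates of $z$ converge.
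\end{enumerate}
\end{lem}

\begin{proof}
Index the lattice points by $y'$ and $\ga=\al''-N(q^0)''\in\Gamma_F$. The limit in (a) is then a limit of Riemann sums, dominated by Lemma~\ref{stirling}(a). The functions are holomorphic in $t$, so their derivatives also converge. The exponential factor affects neither $\Om$ nor $Q=|K(\zeta+\bar{\tilde\zeta})|^2/(K(\rho)K(\tilde\rho))$.

On $E_N$, Lemma~\ref{stirling} gives $\pi_\rho(\al)\le CN^{-r/2}e^{-c|y|^2-c|\ga|}$; in the second case we use $|\tau|\le CN^{-1/2}$. This bounds $\Om$. Also $|\rho'-\tilde\rho'|\le C|q-\tilde q|+CN^{-1/2}$. So by \eqref{parseval}, the integral of $Q$ over the scaled imaginary parts is
\[
(2\pi)^mN^{r/2}\sum_\al\pi_\rho(\al)\pi_{\tilde\rho}(\al)\le Ce^{-cN|\rho'-\tilde\rho'|^2}.
\]
This gives the mass bound and tightness in the real parts. For fixed scaled real parts, the left side is again a Riemann sum. By Plancherel's theorem its limit is the corresponding integral of $\lim Q$. Scheff\'e's lemma and dominated convergence now give tightness in the imaginary parts.
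\end{proof}

\section{Uniform estimates for the Szeg\H o kernel}

The estimates of this section hold on all of $\C^{*m}$ unless a restriction is stated.

\subsection{The conditioned multinomial law}
We write $\al_0=Np-\sum_{j\ge1}\al_j$ for points, and $\be_0=-\sum_{j\ge1}\be_j$ for differences of points. Present $NP$ as $\{\ell_i\ge0\}$, where the affine functions $\ell_i$ include $\al_0,\dots,\al_m$ and have integral linear parts $\ell_i'$ independent of $N$. The hyperplanes $\ell_i'=0$ cut $\R^m$ into finitely many closed cones, which we call {\it chambers}. By Gordan's lemma there is a finite set $\gcal\subset\Z^m\setminus\{0\}$ such that every lattice vector of a chamber is a nonnegative integer combination of elements of $\gcal$ in that chamber. Let $M=\#\gcal$.

For $g\in\gcal$, consider the maximal operator
\[
b\mapsto\sup_{L\ge0}\frac1{2L+1}\sum_{|l|\le L}|b(\cdot+lg)| .
\]
Let $\mcal$ be the composition of these $M$ operators. By the Hardy--Littlewood theorem, $\mcal$ is bounded on $\ell^s(\Z^m)$ for $s>1$.

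Fix $N$ and $\rho$, and let $\al^*$ maximize $\pi_\rho$. Put
\[
D(\be)=\sum_{j=0}^m\log\frac{(\al_j^*+\be_j)!}{\al_j^*!}-\ip\be\rho\quad\text{if }\al^*+\be\in NP,
\]
and $D=+\infty$ otherwise, with factorials defined by the Gamma function. Thus $\pi_\rho(\al^*+\be)=\pi_\rho(\al^*)e^{-D(\be)}$, and $D\ge0$ on $\Z^m$. Up to a linear term, $D$ is a sum of convex functions of the $\ell_i'(\be)$ which vanish at $0$. So $D$ is convex, and
\begin{equation}\label{super}
D(\be+\be')\ge D(\be)+D(\be')\quad\text{if $\be,\be'$ lie in one chamber.}
\end{equation}
For $g\in\gcal$, let $L_g$ be the least positive integer with $D(L_gg)>1$, and let $s_g^2=L_g^2e^{-D(g)}$.

\begin{lem}\label{graver}
With constants depending only on $P$ and $p$:
\begin{enumerate}
\item[a)] $H(v)\asymp\sum_gs_g^2\ip vg^2$, and $\ip v{\al-\al^*}^2\pi_\rho(\al)\le C\pi_\rho(\al^*)H(v)$.
\item[b)] $\sum_\al\widehat\pi_\rho(\al)|b(\al)|\le C\,\mcal b(\lfloor\bar\al\rfloor)$ for every function $b$ on $\Z^m$.
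\item[c)] $H\le CN$ and $|\bar\al-Nq|\le C\sqrt N$.
\end{enumerate}
\end{lem}

\begin{proof}
{\it Step 1: upper bounds.} By \eqref{super}, $D(lg)\ge\lfloor l/L_g\rfloor$, and $D(lg)\ge D(g)+D((l-1)g)$ for $l\ge1$. Hence
\[
e^{-D(lg)}\le e^{1-l/L_g},\qquad l^2e^{-D(lg)}\le Cs_g^2e^{-l/2L_g}\qquad(l=0,1,\dots).
\]
Let $\|\be\|$ be the minimum of $\max_g|l_g|/L_g$ over integer representations $\be=\sum l_gg$. This is symmetric and subadditive. Decomposing $\be$ within its chamber and using \eqref{super}, we get
\begin{equation}\label{upper}
e^{-D(\be)}\le Ce^{-\|\be\|},\qquad\ip v\be^2e^{-D(\be)}\le Ce^{-\|\be\|/2}\sum_gs_g^2\ip vg^2 .
\end{equation}

{\it Step 2: a progression on which $D$ is bounded.} Let $K_0=\max_{i,g}|\ell_i'(g)|$, and call $g$ {\it long\/} if $L_g\ge16MK_0$. Let $B$ be the set of sums $\sum_{g\text{ long}}l_gg$ with integers $L_g/16M\le l_g\le L_g/8M$. If no $g$ is long, $B=\{0\}$. By convexity, $D(\sum l_gg)\le1$ whenever $0\le l_g\le(L_g-1)/M$. So for $\be\in B$ and long $g$,
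\begin{equation}\label{flat}
D\le1\quad\text{at}\quad\be,\quad2\be,\quad\be\pm K_0g,\quad\be+\lfloor L_g/8M\rfloor g .
\end{equation}
At least $c\prod L_g$ coefficient vectors occur in the definition of $B$. By the pigeonhole principle, there are at least $c\prod L_g/\#B$ relations $\sum l_gg=0$ with $|l_g|\le L_g$. Therefore each $\be$ with $\|\be\|\le t$ has at least that many representations with $|l_g|\le(t+1)L_g$. It follows that
\begin{equation}\label{maximal}
\frac1{\#B}\sum_{\|\be\|\le t}|b(\al+\be)|\le Ct^M\mcal b(\al)\qquad(t\ge1,\ \al\in\Z^m).
\end{equation}
Taking $b=1$ and using \eqref{upper} and \eqref{flat}, we obtain $\pi_\rho(\al^*)\asymp1/\#B$ and
\begin{equation}\label{second}
H(v)+\ip v{\bar\al-\al^*}^2=\sum_\al\pi_\rho(\al)\ip v{\al-\al^*}^2\le C\sum_gs_g^2\ip vg^2 .
\end{equation}

{\it Step 3: the lower bound for $H$.} For every lattice vector $\delta$,
\[
4H(v)\ge\ip v\delta^2\sum_\al\min\big(\pi_\rho(\al),\pi_\rho(\al+\delta)\big).
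\]
If $g$ is long, take $\delta=\lfloor L_g/8M\rfloor g$ and sum over $\al^*+B$. By \eqref{flat}, $H(v)\ge cs_g^2\ip vg^2$. If $g$ is not long and $D(g)<\infty$, the same bound follows with $\delta=g$, once we show that
\begin{equation}\label{short}
D(\be+g)\le D(g)+C\qquad(\be\in B).
\end{equation}

We first check that $\al^*+\be+g\in NP$. If $\ell_i'$ vanishes on all long vectors, then $\ell_i(\al^*+\be+g)=\ell_i(\al^*+g)\ge0$. Otherwise \eqref{flat} gives $\ell_i(\al^*+\be)\ge K_0$, which suffices. Next, writing $a=\al_j^*$ and $b=\be_j$, the $j$-th term of $D(\be+g)-D(\be)-D(g)$ is
\[
\log\frac{(a+b+g_j)!\,a!}{(a+b)!\,(a+g_j)!}=g_j\log\frac{a+b+1}{a+1}+O(1).
\]
The last ratio is at least $\frac12$, because $a+2b\ge0$. If $b\ge1$, it is at most $(a+2b)!\,a!/(a+b)!^2$. This in turn is at most $e$, since its logarithm is one of the nonnegative terms of $D(2\be)-2D(\be)\le1$. So \eqref{short} holds, and (a) follows from \eqref{upper} and \eqref{second}.

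{\it Step 4: proof of\/} (b). By (a), \eqref{upper} and \eqref{second},
\[
\widehat\pi_\rho(\al^*+\be)\le Ce^{-\|\be\|/2}/\#B .
\]
Averaging minimal representations gives $\bar\al-\al^*=\sum\bar l_gg$ with real $|\bar l_g|\le CL_g$. After rounding, $\|\lfloor\bar\al\rfloor-\al^*\|\le C$. Now apply \eqref{maximal} at $\lfloor\bar\al\rfloor$ for $t=1,2,\dots$ and sum.

{\it Step 5: proof of\/} (c). Since $(\log\Gamma)''(x)\ge1/x$, for $2l<L_g$ we have
\[
1\ge D(2lg)-2D(lg)\ge l^2/(Np+1).
\]
So $L_g\le C\sqrt N$, and \eqref{second} gives $H\le CN$ and $|\bar\al-\al^*|\le C\sqrt N$.

It remains to show that $|\al^*-Nq|\le C$. Write $Nq-\al^*=\sum t_gg$, with real $t_g\ge0$ and all $g$ in one chamber. Suppose that some $t_g\ge2$. The values of each $\ell_i$ at $\al^*+g$, $\al^*+2g$ and $Nq-g$ lie between its values at $\al^*$ and $Nq$, so these points lie in $NP$. For the same reason $(\al_j^*+g_j)!/\al_j^*!<(Nq_j)^{g_j}$ whenever $g_j\ne0$. Hence
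\[
0\le D(g)<\sum_{j=0}^mg_j\log(Nq_j)-\ip g\rho=-\ip g\tau\le0 ,
\]
where the last inequality holds because $Nq-g\in NP$. This is a contradiction.
\end{proof}

\begin{lem}\label{eigen}
\begin{enumerate}
\item[a)] On compact subsets of $\C^{*m}$ we have $\la_m\ge c$, and $\la_j\ge cN$ for $j\le\dim F$, where $F$ is the face containing $q$. On compact subsets of $\rcal_F^\circ$ we have $\la_j\le C$ for $j>\dim F$.
\item[b)] $\la_m\ge cN$ on $P^\circ$-regular sets, and $\det H=o(N^m)$ locally uniformly off $\overline{\acal_P}$.
\item[c)] $\Om\le CN\om$ at all points of $\C^{*m}$ within distance $N^{-1/2}$ of $\acal_P$.
\end{enumerate}
\end{lem}

\begin{proof}
On a compact set, $W\le C$. So Lemma~\ref{graver}(a) gives $H(v)\ge c\ip v{\al-\tilde\al}^2$ for any two lattice points at which $W\ge c$. Apply this to the points in Lemma~\ref{stirling}(b), and to a unit lattice cube in $Nq+C(P-q)$. This proves all the lower bounds. The upper bounds in (a) and (b) follow from Lemma~\ref{scaling}(b), and from Lemmas~\ref{stirling}(c) and~\ref{graver}(c), respectively.

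For (c), let $x=Np\mu(z)$. There is $\tilde x\in NP$ with $|\sqrt{x_j}-\sqrt{\tilde x_j}|\le C$ for $0\le j\le m$, because $\sqrt{\mu_j}$ is Lipschitz on $\CP^m$. On $NP$, the law $\pi_\rho$ is proportional to
\[
\mathcal W(\al)=\prod_{j=0}^m\sqrt{1+x_j}\;e^{-x_j}\frac{x_j^{\al_j}}{\al_j!}.
\]
Put $\delta_j=|\al_j-x_j|/\sqrt{1+x_j}$. By the usual estimates for the Poisson law, the $j$-th factor is at most $Ce^{-c\delta_j}$, and at most $Cx_j$ if $\al_j\ge1$. It is at least $c$ if $\delta_j\le C$ and either $x_j\ge1$ or $\al_j=0$.

Write $\tilde x=\sum t_vv$ over the vertices of $P$, with $t_v\ge0$ and $\sum t_v=N$. Replace by $0$ each $t_v$ below a large constant, round the others down, and add the deficit to the largest. This yields a lattice point $\al\in NP$ with $|\al-\tilde x|\le C$, such that $\al_j\ge1$ implies $x_j\ge1$. Hence $\mathcal W(\al^*)\ge\mathcal W(\al)\ge c$.

Now suppose $g_j\neq0$. Then $\delta_j\le C$ at both $\al^*$ and $\al^*+(L_g-1)g$, so $L_g^2\le C(1+x_j)$. If $D(g)<\infty$, one of $\al_j^*$ and $\al_j^*+g_j$ is positive, so $e^{-D(g)}\le C\min(1,x_j)$. Thus $s_g^2\le Cx_j$, and $\al_j$ has variance at most $Cx_j$ by Lemma~\ref{graver}(a). With $v_0=0$, we conclude that
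\[
H(v)\le C\min_{t\in\R}\sum_{j=0}^mx_j(v_j-t)^2 .
\]
The minimum is the quadratic form of $Np\,\om$.
\end{proof}

\subsection{Operator bounds}
For a kernel on $\C^{*m}\times\C^{*m}$, let $\|\cdot\|_{\rm op}$ be its operator norm on $L^2(\Om^m)$.

\begin{prop}\label{hilbert}
For all $n\ge1$, $\ep>0$, $\al\in NP$ and $z\in\C^{*m}$:
\begin{enumerate}
\item[a)] $\|\widehat Q\|_{\rm op}\le C$ and $\int\widehat\pi_\rho(\al)\,\Om^m\le C_\ep N^\ep$.
\item[b)] $\|Q^n\|_{\rm op}\le Cn^{-m}$, where $Q^n$ is the pointwise power.
\item[c)] On $\{\frac45<Q(z,\cdot)<1\}$, both $\Om^m$ and $\big(\Om+dd^c\log(1-Q(z,\cdot))\big)^m$ have mass at most $C$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{graver}(b) and \eqref{push}, the map $b\mapsto\sum_\al\widehat\pi_\rho(\al)b(\al)$ is uniformly bounded from $\ell^s$ to $L^s(\Om^m)$ for each $s>1$. Take $b$ to be a point mass and $s$ close to $1$. Since $\Om^m$ has mass $O(N^m)$, H\"older's inequality gives the second claim of (a). For the first, let $g\ge0$ and let $g_1(\rho)$ be the root mean square of $g$ over $\theta$. Young's inequality in $\theta$, \eqref{parseval} and the adjoint of the case $s=2$ give
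\[
\iint\widehat Q\,g(z)g(\tilde z)\,\Om^m\Om^m\le\sum_\al\Big(\int\widehat\pi_\rho(\al)\,g_1\,\Om^m\Big)^2\le C\int g^2\,\Om^m .
\]

For large $N$, the monomials of $f$ embed $\C^{*m}$ as a Zariski open subset of a projective variety $Y$. In unitary affine coordinates $x$ centered at the image of $z$,
\[
Q(z,\cdot)=\frac1{1+|x|^2},\qquad\Om=dd^c\log(1+|x|^2),\qquad\Om+dd^c\log(1-Q)=dd^c\log|x|^2 .
\]
The set $\{Q>\frac45\}$ is the ball $|x|<\frac12$. On it $\Om\asymp dd^c|x|^2$, and any two of its points satisfy $Q\ge\frac9{25}$. Testing (a) on the indicator of this ball shows that its $\Om^m$-mass is at most $C$.

Put $\Lambda(t)=t^{-2m}\int_{Y\cap\{|x|<t\}}(dd^c|x|^2)^m$. The Lelong--Jensen formula \cite[III.5]{De} states that
\[
\Lambda(\tfrac12)-\Lambda(t)=\int_{Y\cap\{t\le|x|<1/2\}}(dd^c\log|x|^2)^m\ge0 .
\]
This proves (c), and shows that $\{|x|<t\}$ has mass at most $Ct^{2m}$ for $t\le\frac12$. Hence $\int_{Q>4/5}Q^n\,\Om^m\le Cn^{-m}$. Part (b) follows from Schur's test on $\{Q>\frac45\}$, and from $Q^n\le(\frac45)^{n-1}\widehat Q$ elsewhere.
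\end{proof}

\section{Variance bounds and a normality criterion}

Write $X(\phi)=(Z_{f_1,\dots,f_k},\phi)$. This random variable is bounded, by B\'ezout's theorem.

\subsection{The chaos expansion}
Let $\lcal_n$ be the Laguerre polynomials and put $t=|\xi_0|^2$. The variable $\lcal_n(t)$ lies in the Wiener chaos of order $2n$, and
\[
\log t=\text{const}-\sum_{n\ge1}\frac{\lcal_n(t)}n\ \text{ in }L^2,\qquad\E\,\lcal_n(t(z))\lcal_n(t(\tilde z))=Q^n
\]
(see \cite{ST}). Define closed forms $Z_0=\Om$ and $Z_n=-\frac1ndd^c\lcal_n(t)$ for $n\ge1$. Let $\eta=\sum_{a\ge1}\xi_a(H^{1/2}d\zeta)_a$ and $\Theta=\frac i{2\pi}\eta\wedge\bar\eta$. Then $\partial t=\bar\xi_0\eta$ and $dd^ct=\Theta-t\Om$. The identities $t\lcal_n'=n(\lcal_n-\lcal_{n-1})$ and $\lcal_n'+t\lcal_n''=-n\lcal_{n-1}$ give
\[
Z_n=\lcal_n(t)\,\Om+\lcal_{n-1}(t)(\Theta-\Om).
\]
So in an $\Om$-unitary coframe, the coefficients of $Z_n$ are bounded in $L^2$, uniformly in $n$, $N$ and $z$.

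The statistic $X(\phi)$ is the orthogonal sum, over $\n=(n_1,\dots,n_k)$, of
\[
X_\n(\phi)=\int\phi\wedge Z_{n_1}(f_1)\wedge\dots\wedge Z_{n_k}(f_k).
\]
Indeed, the zero set $Y$ of $f_2,\dots,f_k$ is almost surely smooth, and the Poincar\'e--Lelong formula gives $X(\phi)=\int_Y\phi\wedge\Om+\int_Y\log t(f_1)\,dd^c\phi$. The chaos components in $f_1$ are therefore $\int_Y\phi\wedge Z_{n_1}(f_1)$, and we repeat the argument with $f_2,\dots,f_k$.

For $\n\ne0$, we always relabel the polynomials so that $n_1=\max_jn_j$. Then $X_\n(\phi)=Y_\n(dd^c\phi)$, where
\[
Y_\n(\Xi)=-\frac1{n_1}\int\lcal_{n_1}(t(f_1))\,\Xi\wedge\bigwedge_{j\ge2}Z_{n_j}(f_j).
\]
The bound on the coefficients of the $Z_n$ shows that, at each point,
\begin{equation}\label{density}
\Big\|\,\Xi\wedge\bigwedge_{j\ge2}Z_{n_j}\Big/\Om^m\Big\|_{L^2}\le\frac{C|\Xi|}{\la_k\cdots\la_m}.
\end{equation}
Put $\kcal_0=\Om(z)\wedge\Om(\tilde z)$ and $\kcal_n=n^{-2}dd^c_zdd^c_{\tilde z}Q^n$. Then $\kcal_n=\E\,Z_n(z)\wedge Z_n(\tilde z)$ has bounded coefficients in $\Om$-unitary coframes, and
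\begin{equation}\label{exact}
\E\,Y_\n(\Xi)^2=\iint n_1^{-2}\,Q^{n_1}\,\Xi(z)\wedge\Xi(\tilde z)\wedge\kcal_{n_2}\wedge\dots\wedge\kcal_{n_k}.
\end{equation}

\subsection{Three variance bounds}
For functions $\phi$ put $\ecal(\phi)=\int i\partial\phi\wedge\bar\partial\phi\wedge\Om^{m-1}$.

\begin{prop}\label{varbounds}
\begin{enumerate}
\item[a)] For smooth compactly supported $\Xi$,
\[
\E\,Y_\n(\Xi)^2\le Cn_1^{-m-2}\int|\Xi|^2\,\frac{\la_1\cdots\la_{k-1}}{\la_k\cdots\la_m}\,d\rho\,d\theta .
\]
\item[b)] If $k=m$, then $\E X_\n(\phi)^2\le Cn_1^{-m-1}\ecal(\phi)$ for test functions $\phi$. Also $\var X(\phi)\le C\ecal(\phi)$ for compactly supported Lipschitz $\phi$.
\item[c)] If $k=m$, then $\var X(\phi)\le C\int\phi^2\,\Om^m$ for all bounded Borel $\phi$.
\end{enumerate}
\end{prop}

There are $O(n^{k-1})$ indices $\n$ with largest entry $n$, so the bounds in (a) and (b) are summable over $\n$.

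\begin{proof}
Part (a) follows from the independence of $f_1$ from the other $f_j$, together with \eqref{density} and Proposition~\ref{hilbert}(b).

For (b), let $\partial_a$ be the $\Om$-unitary frame dual to $H^{1/2}d\zeta$. One integration by parts gives
\[
X_\n(\phi)=\frac1{n_1}\int\sum_a\partial_a\lcal_{n_1}(t(f_1))\,A_a\,\Om^m ,
\]
where $A_a$ is independent of $f_1$ and $\|A_a\|_{L^2}\le C|\partial\phi|_\Om$. The covariance of $\partial_a\lcal_n$ at $z$ and $\partial_b\lcal_n$ at $\tilde z$ is a mixed derivative of $Q^n$. Since $Q=\operatorname{Cov}(t(z),t(\tilde z))$ and $\partial_at=\xi_a\bar\xi_0$, this derivative equals
\[
nQ^{n-1}G_{ab}\bar G_{00}+n(n-1)Q^{n-2}G_{a0}G_{0b}\bar G_{00}^2 .
\]
We have $|G_{a0}|^2,|G_{0b}|^2\le1-Q$. So its modulus is at most $\widehat Q$ if $n=1$, and at most $CnQ^{\lfloor n/2\rfloor}$ if $n\ge2$. Proposition~\ref{hilbert} gives the first claim. The second follows by summing over $\n$ and mollifying.

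For (c), we use the Kac--Rice formula (see \cite{BSZ}), which applies because $Q<1$ off the diagonal. It gives
\[
\var X(\phi)=\int\phi^2\,\Om^m+\iint\phi(z)\phi(\tilde z)(R_2-1)\,\Om^m\Om^m,
\]
where
\[
R_2=\frac{\E\big[\,|\Delta(z)\Delta(\tilde z)|^2\ \big|\ f_j(z)=f_j(\tilde z)=0\ \ \forall j\big]}{m!^2\,(1-Q)^m},\qquad\Delta=\det\big(\xi_a(f_j)\big)_{a,j=1}^m .
\]
By Wick's formula, $R_2$ is a polynomial in the $G_{ab}$, their conjugates and $(1-Q)^{-1}$. It is even in $G$ and equals $1$ at $G=0$. Hence $|R_2-1|\le C\widehat Q$ where $Q\le\frac45$, and Proposition~\ref{hilbert}(a) handles that region.

Let $V$ be the covariance matrix of $(\xi_a(\tilde z))_{a\ge1}$ given $f(z)=f(\tilde z)=0$. The conditional fourth moments of $\Delta(z)$ and $\Delta(\tilde z)$ are at most $C$ and $C(\det V)^2$. So $R_2\le C\det V/(1-Q)^m$. Given $f(z)=0$, the function $f$ is Gaussian and holomorphic with variance $K(1-Q)$. For any Gaussian holomorphic function, the matrix of $\partial\bar\partial\log\E|f|^2$ is $\operatorname{Cov}(\partial f\,|\,f=0)/\E|f|^2$. Therefore
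\[
\frac{\det V}{(1-Q)^m}\,\Om^m=\big(\Om+dd^c\log(1-Q)\big)^m .
\]
Proposition~\ref{hilbert}(c) and Schur's test now handle the region $Q>\frac45$.
\end{proof}

\subsection{Asymptotic normality}
Let $X_N=\sum_{\n\ne0}X_{N,\n}$, where the real variable $X_{N,\n}$ lies in the chaos of order $2n_j$ in each $f_j$. We say that $X_N$ has {\it profile\/} $v(\n)$ if $\E X_{N,\n}^2\to v(\n)$ for each $\n$ and $\E X_N^2\to\sum v(\n)<\infty$. We call it {\it normal\/} if it also converges in law to $N(0,\sum v(\n))$.

\begin{lem}\label{clt}
\begin{enumerate}
\item[a)] Let $X_N=\sum Y_\n(\Xi_N)$, summed over a fixed finite set of $\n$, and suppose that $X_N$ has a profile. If $|\Xi_N|\le CN^{-\delta}\la_k\cdots\la_m$ for some $\delta>0$, then $X_N$ is normal.
\item[b)] Suppose that $X_N^j$ has profile $v_j$ and that $\lim_j\limsup_N\|X_N-X_N^j\|_{L^2}=0$. Then $X_N$ has profile $\lim_jv_j$. It is normal if every $X_N^j$ is.
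\end{enumerate}
\end{lem}

\begin{proof}
(a) We use the theorems of Nualart--Peccati and Peccati--Tudor \cite[Theorems 5.2.7 and 6.2.3]{NP}. Consider finitely many multiple Wiener integrals of distinct fixed orders $d\ge2$, with symmetric kernels $\mathbf h$ and convergent variances. The theorems say that their sum is asymptotically normal if the contractions $\mathbf h\otimes_l\mathbf h$ tend to $0$ for $0<l<d$.

Let $\Pi_z$ be the orthogonal projection of the real Gaussian Hilbert space onto the span of the $1$-jets of $f_1,\dots,f_k$ at $z$. Its average over $\theta$ is diagonal, with entries $\widehat\pi_\rho(\al)$. So $\int\Pi_z\,\Om^m\le C_\ep N^\ep$ by Proposition~\ref{hilbert}(a). By \eqref{density}, the kernel of order $d$ of $X_N$ is $\mathbf h=\int\mathbf h_z\,\Om^m$, with $\mathbf h_z=\Pi_z^{\otimes d}\mathbf h_z$ and $\|\mathbf h_z\|\le CN^{-\delta}$. For unit tensors $a,b$ of orders $l$ and $d-l$,
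\[
|\ip{\mathbf h}{a\otimes b}|\le CN^{-\delta}\int\|\Pi_z^{\otimes l}a\|\,\|\Pi_z^{\otimes(d-l)}b\|\,\Om^m\le C_\ep N^{\ep-\delta},
\]
by the Cauchy--Schwarz inequality and $\Pi_z^{\otimes l}\le\Pi_z\otimes\mathrm{Id}$. Thus $\mathbf h$, viewed as an operator, has norm $o(1)$. Hence $\|\mathbf h\otimes_l\mathbf h\|\le o(1)\|\mathbf h\|\to0$.

(b) For each $j$, the vector $(\|X^j_{N,\n}\|_{L^2})_\n$ converges in $\ell^2$ to $(\sqrt{v_j(\n)})_\n$. This vector, and each value of the characteristic function, are Lipschitz functions of the random variable in $L^2$. The claims follow by the triangle inequality.
\end{proof}

\section{Distribution of zeros}

\subsection{The expected zero current}
We prove Theorem~\ref{mean}. Let $e_N=\log K-Nu=\log J-\frac m2\log N$, and work in a compact subset of $\C^{*m}$. By Lemma~\ref{stirling}, $|e_N|\le C\log N$. On $\rcal_F^\circ$, the same lemma gives
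\[
c\le N^{-\dim F/2}J\le CS_F(\tau)\le C\big(1+\dist(\tau,\partial C_F)^{-m}\big),
\]
and $N^{-\dim F/2}J\to c_P$ by Lemma~\ref{scaling}(a). The logarithm of the upper bound is locally integrable. Hence
\begin{equation}\label{eN}
e_N=-\tfrac12s_P\log N+\log c_P+o(1)\quad\text{in }L^1_{\rm loc}.
\end{equation}

Attach an index $j$ to the objects belonging to $P_j$. The forms
\[
T_j=\bigwedge_{i<j}\frac{\Om_i}N\wedge\bigwedge_{i>j}\psi_i
\]
are closed, and are locally bounded by Lemma~\ref{graver}(c). All the potentials are $C^{1,1}$, so we may telescope and integrate by parts:
\begin{equation}\label{tele}
N^{-k}\E X(\phi)-\int\bigwedge_j\psi_j\wedge\phi=\frac1N\sum_j\int e_{N,j}\,T_j\wedge dd^c\phi .
\end{equation}
The same telescoping shows that $T_j-\bigwedge_{i\ne j}\psi_i$ pairs with a test form $\phi_1$ to give $O(\|\phi_1\|_{C^2}\log N/N)$. In particular it tends to $0$ weak-$*$ in $L^\infty_{\rm loc}$. Mollifying $s_{P_j}$ at scale $\ep=N^{-1/3}$, we also get
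\[
\Big|\int s_{P_j}\Big(T_j-\bigwedge_{i\ne j}\psi_i\Big)\wedge dd^c\phi\Big|\le C\ep+\frac{C\log N}{\ep^2N}=o\Big(\frac1{\log N}\Big).
\]
Inserting \eqref{eN} in \eqref{tele} now gives the expansion.

If $P\ne p\Si$, there is an interior facet $F$. Consider a point of $\partial\acal_P$ over $F$. With a suitable orientation, near this point $s_P\psi_P^{k-1}=1_{\{\rho''>g(\rho')\}}\psi_F^{k-1}$, where $g$ is smooth and $\psi_F$ is a K\"ahler form in $\zeta'$. Then $dd^c(s_P\psi_P^{k-1})\wedge\psi_F^{m-k}$ is a volume form times $\delta'(\rho''-g(\rho'))$, which is not zero.\qed

\subsection{A Gaussian integral}
Both variance formulas rest on one computation. On $\C^r$, $r\ge k-1$, let $\om_0=dd^c|w|^2$ and $dV=\om_0^r/r!$. Let $\eta_2,\dots,\eta_l$ be independent standard Gaussian $(1,0)$-forms, and put $\Theta_j=\frac i{2\pi}\eta_j\wedge\bar\eta_j$. For constant real forms $A,\tilde A$ of bidegree $(r-k+1,r-k+1)$, define
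\[
\mathbf B_l(A,\tilde A)=\E\Big[\frac{A\wedge\Psi}{dV}\cdot\frac{\tilde A\wedge\Psi}{dV}\Big],\qquad\Psi=\Theta_2\wedge\dots\wedge\Theta_l\wedge\om_0^{k-l}.
\]
From now on $n=n_1+\dots+n_k$, and $l$ is the number of nonzero entries of $\n$.

\begin{lem}\label{model}
Let $O$ be a complex manifold of dimension $m-r$ with a volume form $d\mathrm m$. On $\C^r\times O$ let
\[
Q=e^{-|w-\tilde w|^2}Q_O,\qquad\Om=\om_0+\Om_O,\qquad\Xi=A\wedge d\mathrm m,
\]
where $A$ is a form in $dw,d\bar w$ whose coefficients depend only on the point of $O$. Then the integral over $\tilde z$ in \eqref{exact} equals
\[
n^{-r-2}\Big(\int_OQ_O^n\,\mathbf B_l(A(z),A(\tilde z))\,d\mathrm m(\tilde z)\Big)\,dV\wedge d\mathrm m(z).
\]
If $r=k-1$, the sum of $n^{-r-2}\mathbf B_l(1,1)$ over all $\n$ with a given total $n$ is $(k-1)!^2a_k(n)$.
\end{lem}

\begin{proof}
Let $n_1,\dots,n_l$ be the nonzero entries. Since $\Xi$ has top degree along $O$, only derivatives in $w,\tilde w$ contribute, and $Q_O^n$ factors out. Write
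\[
e^{-n_j|w-\tilde w|^2}=\E\,e^{2i\operatorname{Re}\eta_j(w-\tilde w)},
\]
where $\eta_j$ is now Gaussian with covariance $n_j\mathrm{Id}$. Each $dd^c$ brings down $-\Theta_j$. Integration against $e^{-n_1|w-\tilde w|^2}dV(\tilde w)$ produces $n_1^{-r}\exp(-|\eta_2+\dots+\eta_l|^2/n_1)$.

We are left with a Gaussian integral in $\eta_2,\dots,\eta_l$ with precision matrix $\mathbf M=(\delta_{ij}/n_j+1/n_1)$. Here $\det\mathbf M=n/(n_1\cdots n_l)$, and the total mass is $n^{-r}$. The substitution that makes the $\eta_j$ standard multiplies $\Theta_2\wedge\dots\wedge\Theta_l$ by $(\det\mathbf M)^{-1}$. The resulting constant is
\[
n^{-r}(\det\mathbf M)^{-2}(n_1\cdots n_l)^{-2}=n^{-r-2}.
\]

If $r=k-1$, then $\Psi/dV$ is $(k-l)!$ times the Gram determinant of the $\eta_j$. That determinant is a product of independent Gamma variables with parameters $k-1,\dots,k-l+1$. So $\mathbf B_l(1,1)=k!\,(k-1)!/(k-l+1)$. There are $\binom kl\binom{n-1}{l-1}$ indices with given $n$ and $l$, and Vandermonde's identity gives
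\[
\sum_{l=1}^k\binom kl\binom{n-1}{l-1}\frac k{k-l+1}=\frac k{k+1}\sum_{l=1}^k\binom{k+1}l\binom{n-1}{l-1}=n^{k+1}a_k(n).\qedhere
\]
\end{proof}

\subsection{Smooth statistics}
We prove Theorem~\ref{smooth}, so now $r=\max(k-1,r_0)$. By Lemmas~\ref{graver}(c) and~\ref{eigen}(a), the ratio $\la_1\cdots\la_{k-1}/(\la_k\cdots\la_m)$ is $O(N^{2k-2-r})$ on $\supp\phi$. At a point of $\rcal_F^\circ$ it is $O(N^{k-1-|\dim F-k+1|})$, which is of smaller order unless $\dim F=r$.

Let $\rcal$ be the union of the $\rcal_F^\circ$ with $\dim F=r$. Take cutoffs $\chi\in C_c^\infty(\rcal)$ increasing to $1$, and put $\Xi=\chi\,dd^c\phi$. By Proposition~\ref{varbounds}(a) and dominated convergence, the variables
\begin{equation}\label{approx}
N^{1-k+r/2}\sum_{1\le\max\n\le L}Y_\n(\Xi)
\end{equation}
approximate the centered, normalized statistic in the sense of Lemma~\ref{clt}(b), as $L\to\infty$ and $\chi\to1$.

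We compute their profile from \eqref{exact}. For points of $\supp\chi$ in different flow-outs, $|q-\tilde q|\ge c$, so $Q\le Ce^{-cN}$ by Lemma~\ref{stirling}. Such pairs are negligible. Fix $z\in\rcal_F^\circ\cap\supp\chi$ and use scaled coordinates at $z$, followed by a real linear change of $w$ that makes $I_F$ the identity. By Lemma~\ref{scaling}(a), $Q\to e^{-|w-\tilde w|^2}Q_F$.

Let $d\mathrm m$ be the flat volume form in $\zeta''$, and let $A\wedge d\mathrm m$ be the part of $dd^c\phi$ of top degree in $\zeta''$. In scaled coordinates $N^{r-k+1}\Xi$ is bounded. It converges to $\chi A\wedge d\mathrm m$, with coefficients evaluated on the leaf through $z$. By Lemma~\ref{scaling}(b) the scaled integrand is $O(Q)$, and we may pass to the limit in the inner integral, boundedly in $z$. Since $dV=N^r\psi_P^r/r!$, Lemma~\ref{model} gives the profile of \eqref{approx}. Letting $L\to\infty$ and $\chi\to1$, we obtain the variance asymptotics, with
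\begin{equation}\label{sigma}
\sigma^2(\phi)=\sum_{\n\ne0}\frac1{n^{r+2}}\sum_{\dim F=r}\int_{\rm leaves}\frac{\psi_P^r}{r!}\int_O\!\int_OQ_F^n\,\mathbf B_l(A(z),A(\tilde z))\,d\mathrm m\,d\mathrm m .
\end{equation}
The term for each $\n$ is a limit of variances, hence nonnegative. If $r=k-1$, then $A\,d\mathrm m=dd^c\phi|_O$, and Lemma~\ref{model} gives (ii).

For (i), let $a=(A\wedge\psi_P^{k-1})/(\psi_P^r/r!)$. By hypothesis $a\not\equiv0$ on an open set of leaves. On a leaf, put
\[
e_\ga=S_F(\tau)^{-1/2}e^{\ip\ga{\tau/2+i\theta''}},\qquad e=(e_\ga)\in\ell^2(\Gamma_F).
\]
For $l=1$, the double integral in \eqref{sigma} is the squared norm of $\int_O(e\otimes\bar e)^{\otimes n}a\,d\mathrm m$. If it vanishes for all $n\ge1$, then $a\,d\mathrm m$ annihilates the algebra generated by the functions $e_\ga\bar e_{\tilde\ga}$. This algebra is self-adjoint, separates points, and contains the positive function $1/S_F$. Its elements tend to $0$ at $\partial O$, where $S_F\to\infty$. The Stone--Weierstrass theorem on the locally compact space $O\cap\supp\phi$ then forces $a=0$ on $O$. This proves (i).

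For (iii), Lemma~\ref{eigen}(a) gives $N^{1-k+r/2}|\Xi|\le CN^{-r/2}\la_k\cdots\la_m$. If $r\ge1$, Lemma~\ref{clt} yields normality. If $r=0$, then $k=1$. Take $\phi=\chi\,\om^{m-1}$, with $\chi\ge0$ nonzero and supported in the flow-out of an interior vertex. Then $\int\|z\|^2dd^c\phi>0$, so $\sigma^2(\phi)>0$ by (i). But $X(\phi)\ge0$, and $\E X(\phi)=O(1)$ by Lemma~\ref{eigen}(a). So $X(\phi)-\E X(\phi)$ is uniformly bounded below, and cannot converge to $N(0,\sigma^2(\phi))$.\qed

\subsection{Counting statistics}
We prove Theorem~\ref{number}. Here $k=m$, and all statistics are centered and divided by $(Np)^{m/2-1/4}$. We make a sequence of approximations in the sense of Lemma~\ref{clt}(b).

First, $\acal_P$ has piecewise smooth boundary in $\CP^m$. Indeed, triangulate $\partial P$, and parametrize each simplex by $x=\sum t_v^2v$, with $t$ on a sphere. Then $[\sqrt{x_0}:\sqrt{x_1}e^{i\theta_1}:\dots:\sqrt{x_m}e^{i\theta_m}]$ is Lipschitz in $(t,\theta)$. The singular boundary points lie on the coordinate hyperplanes or over faces of codimension at least $2$.

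Let $\mathcal B=\partial U\cup\partial\acal_P$, and let $\mathcal B_N$ be its $N^{-1/2}$-neighborhood. For a closed subset of a Lipschitz image of a cube, Minkowski content equals Hausdorff measure \cite[3.2.39]{Fe}. So for compact $E\subset\CP^m$,
\begin{equation}\label{mink}
\limsup_N\sqrt N\,\vol(E\cap\mathcal B_N)\le C\vol_{2m-1}(E\cap\mathcal B).
\end{equation}

\subsubsection{Removing the coordinate hyperplanes and the corners}
The set $E^\delta=\{\dist(q,\partial(p\Si))\ge\delta,\ |\tau|\le1\}$ is compact in $\C^{*m}$. We claim that
\begin{equation}\label{tail}
\int_{\C^{*m}\setminus(\acal_P\cup E^\delta)}\Om^m\le C\delta N^{m-1/2}+C_\delta N^{m-1}\log N .
\end{equation}
By \eqref{push}, we must bound the volume swept out by $\bar\al$. If $\dist(q,\partial(p\Si))<\delta$, then $q$ lies in one of finitely many strips of width $O(\delta)$ in the closures of the interior facets. Since $|\bar\al-Nq|\le C\sqrt N$, this part has volume $O(\delta N^{m-1/2}+N^{m-1})$. Otherwise $|\tau|>1$, and Lemma~\ref{stirling}(c) places $\bar\al$ within $C_\delta\log N$ of $\partial(NP)$. This proves \eqref{tail}.

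Choose $\chi\in C_c^\infty(\C^{*m})$ with $0\le\chi\le1$, equal to $1$ on $E^\delta$ and outside the $\delta$-neighborhood of the coordinate hyperplanes. Put
\[
g_N=\big(1-\sqrt N\dist(\cdot,U\cap\acal_P)\big)_+ .
\]
By Lemma~\ref{eigen}(c), $\Om\le CN\om$ on $\acal_P\cup\supp g_N$. Proposition~\ref{varbounds}(b) applies to $(1-\chi)g_N$, because the coordinate hyperplanes can be removed by logarithmic cutoffs of arbitrarily small Dirichlet energy. Apply Proposition~\ref{varbounds}(c) to $(1-\chi)(1_U-g_N)$, which vanishes on $\acal_P\setminus\mathcal B_N$. With \eqref{mink} and \eqref{tail}, we get
\[
\limsup_NN^{1/2-m}\var X\big((1-\chi)1_U\big)\le C\delta+C\vol_{2m-1}\big(\mathcal B\cap\supp(1-\chi)\big).
\]
This tends to $0$ with $\delta$.

On $\supp\chi$ we have $\Om\le CN\om$ everywhere, by Lemma~\ref{graver}(c). So we can repeat the argument there with $U$ in place of $U\cap\acal_P$ in $g_N$, and \eqref{tail} is not needed. This removes small neighborhoods of the singular sets of $\partial U$ and $\partial\acal_P$. It remains to treat $\chi1_U$, where $\chi\in C_c^\infty(\C^{*m})$ and both boundaries are smooth near $\supp\chi$. At the end we let $\chi\to1$ boundedly and almost everywhere on $\partial U$.

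\subsubsection{Reduction to a smooth boundary layer}
Let $d$ be the signed distance to $\partial U$, positive in $U$, and put $s_N=2\sqrt{\pi Np}\,d$. Let $\vartheta_R(s)=\frac12\operatorname{sgn}(s)(1-|s|/R)_+$. Off $\partial U$, the function $\chi(1_U-\vartheta_R(s_N))$ agrees with a Lipschitz function, for which
\[
\ecal\le CN^{m-1/2}/R+O(N^{m-1}).
\]
By Proposition~\ref{varbounds}(b), we may replace $\chi1_U$ by $\chi\vartheta_R(s_N)$ and let $R\to\infty$ afterwards. Next let $\vartheta\in C_c^\infty(-R,R)$ be odd. Proposition~\ref{varbounds}(c) and the coarea formula allow us to replace $\vartheta_R$ by $\vartheta$, with normalized error $O(\|\vartheta-\vartheta_R\|_{L^2})$.

Finally, choose a smooth $\chi_1$ equal to $1$ on $[0,R]$ and to $0$ on $[2R,\infty)$, and set
\[
\phi_N=\chi\;\vartheta(s_N)\;\chi_1\big(\sqrt N\dist(\cdot,\acal_P)\big).
\]
Parametrize the layer by the nearest point $z^0\in\partial U$ and the value of $s_N$. The last factor equals $1$ when $z^0\in\overline{\acal_P}$. For all other $z^0$, the bounded function $N^{-m}\det H$ tends to $0$, by Lemma~\ref{eigen}(b). So by Proposition~\ref{varbounds}(c) and dominated convergence, inserting this factor changes the normalized statistic by $o(1)$ in $L^2$.

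For large $N$, the function $\phi_N$ is smooth and is supported in a $P^\circ$-regular set. It satisfies $\ecal(\phi_N)\le CN^{m-1/2}$ and $|dd^c\phi_N|\le CN\le C\la_m$ on its support. By Proposition~\ref{varbounds}(b), we may truncate to finitely many $\n$. Lemma~\ref{clt}(a) then applies with $\delta=m/2-1/4$, once we have found the profile.

\subsubsection{The constants}
Let $z^0\in\partial U\cap\overline{\acal_P}\cap\supp\chi$. Use scaled coordinates at $z^0$, normalized so that $\nabla^2I$ becomes the identity. Then $Np\,\om\to\om_0$, whose metric is $|dw|^2/\pi$. Write $w=(w_1,w^\perp)$ and $w_1=s/2+it$.

If $z^0\in\acal_P$, then $Q\to e^{-|w-\tilde w|^2}$, and after a unitary change of coordinates $s_N\to s$. If $z^0\in\partial\acal_P$, a real rotation makes $T=\{y_1\ge0\}$. The two boundaries are tangent at almost every such point, and there $s_N\to\pm s$. The sign does not matter, since $\vartheta$ is odd. In both cases Lemma~\ref{scaling}(a) gives
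\[
Q\to e^{-|w^\perp-\tilde w^\perp|^2}Q_1,\qquad Q_1=\Big|\int\sqrt{h_s(y)h_{\tilde s}(y)}\;e^{i(t-\tilde t)y}\,dy\Big|^2 .
\]
Here $h_s$ is the probability density proportional to $e^{sy}h_0(y)$. The density $h_0$ is standard normal in the first case and half-normal in the second. Tilting commutes with convolution, so Plancherel's theorem gives
\[
\int Q_1^n\,\frac{d\tilde t}{2\pi}=\int h_s^{*n}h_{\tilde s}^{*n}\,dy .
\]

We have $dd^c\phi_N\to\pm\chi(z^0)\vartheta''(s)\,ds\wedge dt/2\pi$. Pass to the limit in the inner integral of \eqref{exact} by Lemma~\ref{scaling}(b), and apply Lemma~\ref{model} with $r=m-1$ and $O=\C$. In the outer integral,
\[
\frac{(Np\,\om)^m}{m!}=(1+o(1))\,(Np)^{m-1/2}\,\frac{ds}{2\sqrt\pi}\,d\vol_{2m-1}(z^0).
\]
Points $z^0\notin\overline{\acal_P}$ contribute nothing for large $N$. By dominated convergence, the profile is
\[
\frac{\mathbf B_l(1,1)}{2\sqrt\pi\,n^{m+1}}\int_{\partial U\cap\overline{\acal_P}}\chi^2\,\Big\|\int\vartheta(s)\,\partial_s^2h_s^{*n}\,ds\Big\|_{L^2(\R)}^2d\vol_{2m-1}.
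\]

We now undo the approximations, using Lemma~\ref{clt}(b). As $\vartheta\to\vartheta_R$, the inner integral tends in $L^2(\R)$ to
\[
-\partial_sh_s^{*n}\big|_{s=0}+\frac{h_R^{*n}-h_{-R}^{*n}}{2R}.
\]
The second term disappears as $R\to\infty$, since $\|h_{\pm R}^{*n}\|_{L^2}^2\le\sup h_{\pm R}=O(R)$. The first is $-(y-n\bar y)h_0^{*n}(y)$, where $\bar y$ is the mean of $h_0$. For the normal density its squared norm is $\sqrt n/(4\sqrt\pi)$. For the half-normal density, $\bar y=\sqrt{2/\pi}$. Let $\chi\to1$ and sum over $\n$ by Lemma~\ref{model}. The limit variance per unit area is $\nu_m$ on $\partial U\cap\acal_P$ and $\kappa_m$ on $\partial U\cap\partial\acal_P$. This proves Theorem~\ref{number} and Corollary~\ref{forbidden}.\qed

\section{Examples}

\subsection{The square}
Let $P=[0,1]^2$ and $p=2$. The boundary of $\acal_P$ consists of the two geodesic spheres $|z_2|^2=1+|z_1|^2$ and $|z_1|^2=1+|z_2|^2$. Each has area $\sqrt\pi/2$, and they meet in a cusp at infinity. By Corollary~\ref{forbidden}, the number of forbidden zeros of two polynomials is asymptotically normal, with variance asymptotic to
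\[
(2N)^{3/2}\sum_{n\ge1}\frac1{n^2}\int_0^\infty\big(y-n\sqrt{2/\pi}\big)^2h^{*n}(y)^2\,dy .
\]

In the region $|z_2|^2>1+|z_1|^2$, the leaves are the punctured discs $z_1=\text{const}$, with coordinate $a=\sqrt{1+|z_1|^2}/z_2$. For a test function supported there, Theorem~\ref{smooth} gives $\var(Z_{f_1,f_2},\phi)=N(\sigma^2(\phi)+o(1))$, with
\[
\sigma^2(\phi)=2\int dd^c\log(1+|z_1|^2)\iint\operatorname{Li}_2\!\Big(\frac{(1-|a|^2)(1-|\tilde a|^2)}{|1-a\bar{\tilde a}|^2}\Big)\,dd^c\phi(a)\,dd^c\phi(\tilde a).
\]
Without the constraint on the polytope, this variance stays bounded. For a single polynomial we have $r=1$, so the variance has order $N^{-1}$ and the limit is Gaussian.

\subsection{The Hirzebruch surfaces}
Let $P$ have vertices $(0,0)$, $(n+1,0)$, $(1,1)$, $(0,1)$, with $n\ge2$ and $p=n+1$. The vertex $(1,1)$ is interior. For a single polynomial $r=0$. The variance then has order $1$ and is carried by the flow-out of this vertex, and the central limit theorem fails. For two polynomials $r=1$. The variance has order $N$ and is carried by the flow-outs of the two interior edges, and the central limit theorem holds.

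\end{document}
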